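# Exact BI action for gravitational and electroweak fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palatnik proposed a Born–Infeld (BI) action for gravitational and electroweak fields, invariant under boosts that mix Dirac matrices with covariant derivatives. He found that in vacuum it agrees with the Einstein–Hilbert (EH) plus Gauss–Bonnet (GB) action through order $\ell^6$. We construct an action with the same symmetry for which the agreement is exact, for arbitrary tetrad and connection, and whose flat-space limit is exactly BI. In the presence of gauge fields it is equivalent to Einstein gravity with minimally coupled gauge fields, so it has no extra modes. The two limits and a simplicity constraint determine the action uniquely. The construction works for any compact gauge group, in a finite neighbourhood of zero curvature. We also evaluate Palatnik's determinant in closed form. His theory has a spin-two ghost and a tachyon, and the Kerr geometry does not solve it.

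PACS numbers: 04.50.Kd; 11.10.Lm; 12.10.-g

## I. INTRODUCTION

The BI Lagrangian [2] describes slowly varying gauge fields on open strings [3], and this has prompted a long search for a gravitational counterpart. Deser and Gibbons [4] listed freedom from ghosts among the requirements on it.

Palatnik [1] placed gravitational and electroweak fields in one matrix-valued two-form $p_{ab}$, selected by a boost symmetry, and took the square root of its determinant. His main result is that the vacuum Lagrangian equals EH plus GB up to terms of order $\ell^8$. The derivation uses a curvature tensor of Petrov type I and treats torsion as small.

Related work falls into three groups.

* Pfaffian actions [5,6] are exactly of Lovelock type in vacuum. Gauge fields are coupled to them through the tetrad or through additional fields; see, e.g., [7].
* Palatini determinants of $g_{ab}+R_{ab}$ [8] can be mapped to Einstein gravity with deformed matter [9,10]. They involve only the Ricci tensor, and off shell their vacuum Lagrangian is not EH plus GB.
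* Generic Lagrangians nonlinear in the full curvature of an independent Lorentz connection propagate eight modes, including a ghost [11,12].

In this paper the approximation of [1] is replaced by an identity. Gravity and gauge fields still enter through the single form $p_{ab}$, the flat-space limit is exactly BI, and the coupled theory has only the modes of Einstein–Yang–Mills theory. We know of no earlier action with these properties. Sections III and IV give the construction. Section V shows that the determinant of [1] does have to be replaced.

We use the signature $(+,-,-,-)$ and $\hbar=c=1$. The ingredients are the following.

(α) A tetrad $e^A$ and the one-form $\gamma=e^A\Delta_A$, where $\Delta_{(A}\Delta_{B)}=\eta_{AB}$. We write
$$\Sigma_e^{AB}=e^A\wedge e^B,\qquad v_e=e^0\wedge e^1\wedge e^2\wedge e^3 .$$

(β) The operator $\pi=-i\ell\nabla$, with $\nabla=d+\frac14\omega^{AB}\Delta_A\Delta_B+\mathcal A$. The Lorentz connection $\omega$ is independent of $e$. The potential $\mathcal A$ takes values in a faithful representation of the Lie algebra of a compact group. For the electroweak fields one may use the left-handed lepton doublet.

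(γ) The dimensionless curvatures
$$r=\tfrac14\ell^2(d\omega+\omega\wedge\omega),\qquad F=\ell^2(d\mathcal A+\mathcal A\wedge\mathcal A).$$
We call fields *weak* when the components of $r$ and $F$ in an orthonormal frame lie in a fixed, sufficiently small neighbourhood of zero. No series is truncated in this neighbourhood.

## II. SYMMETRY AND OBJECTS

**1.** The symmetry postulated in [1] is
$$\gamma\to\cosh\theta\,\gamma+\sinh\theta\,\pi,\qquad \pi\to\sinh\theta\,\gamma+\cosh\theta\,\pi ,\tag{2.1}$$
with constant $\theta$. It preserves
$$p=\gamma\wedge\gamma-\pi\wedge\pi=X^{AB}\Delta_A\Delta_B+F,\qquad X=\Sigma_e+r.\tag{2.2}$$
The forms $X$ and $F$ are the Clifford bivector and scalar parts of $p$. Any function of them is therefore $\theta$-invariant. As in [1], the cosmological term $v_e$ is obtained from $p$ in the neutral scalar representation, where $p=\gamma\wedge\gamma$.

**2.** On bivector-valued two-forms there is a symmetric nondegenerate pairing
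$$\langle X,Y\rangle=\tfrac1{24}\,\epsilon_{ABCD}\,X^{AB}\wedge Y^{CD},\qquad \epsilon_{0123}=1 .$$
For every $e$ and $\omega$ one has the MacDowell–Mansouri identity [5]
$$\langle X,X\rangle=v_e\Big[1+\frac{\ell^2}{24}R+\frac{\ell^4}{384}\big(R^2-4R^A{}_BR^B{}_A+R^{AB}{}_{CD}R^{CD}{}_{AB}\big)\Big].\tag{2.3}$$
The last term equals $\langle r,r\rangle$ and is a total derivative.

**3.** For $4\times4$ matrices put $[x,y]=\operatorname{tr}x\operatorname{tr}y-\operatorname{tr}(xy)$. This form is nondegenerate: if $[x,\cdot\,]=0$, then $x=(\operatorname{tr}x)\,1$, and so $x=0$. Let $u=(1+y)e$, and let $\delta_y\Sigma$ be the part of $\Sigma_u$ linear in $y$. Contracting the $\epsilon$ symbols gives
$$\begin{aligned}
v_u&=v_e\big(1+\operatorname{tr}y+\tfrac12[y,y]+O(y^3)\big),\\
\langle\Sigma_e,\Sigma_u\rangle&=v_e\big(1+\tfrac12\operatorname{tr}y+\tfrac1{12}[y,y]\big),\\
\langle\delta_x\Sigma,\delta_y\Sigma\rangle&=\tfrac13v_e\,[x,y].
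\end{aligned}\tag{2.4}$$
The last line shows that $u\mapsto\Sigma_u$ is locally an embedding.

**4.** For a bivector-valued two-form $B$ and a frame $u$, define
$$Z(B,u)=\frac{\partial}{\partial u}\big(2\langle B,\Sigma_u\rangle-v_u\big).\tag{2.5}$$
By (2.4),
$$2\langle\Sigma_e,\Sigma_u\rangle-v_u=v_e\big(1-\tfrac13[y,y]+O(y^3)\big).\tag{2.6}$$
Hence $Z(\Sigma_e,e)=0$, and $Z_u=\partial Z/\partial u$ is invertible at that point. By the implicit function theorem, for $B$ near $\Sigma_e$ the equation $Z(B,u)=0$ has exactly one solution near $e$. We denote it by $\mathsf u(B)$. It is analytic, and $\mathsf u(\Sigma_w)=w$ for every frame $w$ near $e$. Solving for the tetrad in this way is familiar from pure-connection formulations of gravity [12,13].

## III. ACTION FOR THE FIELDS

**1.** A function is called *covariant* if it transforms as a four-form and is invariant under local Lorentz and gauge transformations. A *gauge Lagrangian* is a covariant function $m(e,F)$, analytic near $F=0$, with $m(e,0)=0$. The main example is
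$$v_e+m_{\rm BI}=v_e\sqrt{1+\tfrac12 f^i_{ab}f^{i\,ab}-\tfrac1{16}\big(f^i_{ab}\tilde f^{i\,ab}\big)^2}\,.\tag{3.1}$$
Here $f^i$ are the canonically normalized field strengths multiplied by $K^{-1/2}$, where $K=3/(2\pi G_N\ell^2)$. They are constant multiples of the components of $F$. For one abelian field, (3.1) is $\sqrt{-\det(g+f)}\,d^4x$. The non-abelian form is that of [14]; any other analytic prescription is equally admissible.

Consider the $\theta$-invariant actions
$$S[e,\omega,\mathcal A]=-K\int\big[L(X,F)-v_e\big].\tag{3.2}$$
Define the momentum $B$ by $dL=2\langle B,dX\rangle$ at fixed $F$. The tetrad and connection equations are then
$$Z(B,e)=0,\qquad DB=0,\tag{3.3}$$
where $D$ is the exterior covariant derivative of $\omega$.

**Theorem.** *Let $m$ be a gauge Lagrangian. Near $X=\Sigma_e$, $F=0$ there is exactly one covariant analytic function $L(X,F)$ with the following properties.*

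*(a) $L(X,0)=\langle X,X\rangle$.*

*(b) $L(\Sigma_e,F)=v_e+m(e,F)$.*

*(c) Whenever the tetrad equation holds, $B-r=\Sigma_E$ for some frame $E$ near $e$.*

*Moreover, there is a unique gauge Lagrangian $M$ for which $L$ is given by (3.6) below. For weak fields, the action (3.2) is equivalent, by adding and eliminating auxiliary fields, to*
$$S_M[E,\omega,\mathcal A]=-K\int\big[\,2\langle\Sigma_E,r\rangle+\langle r,r\rangle+M(E,F)\big].\tag{3.4}$$

By (2.3), property (a) says that the vacuum action is exactly EH plus GB. With $m=m_{\rm BI}$, property (b) says that the flat-space Lagrangian is exactly BI. Property (c) is the simplicity constraint. Since $Dr=0$, it turns $DB=0$ into $D\Sigma_E=0$, so that $\omega$ is the Levi-Civita connection of $E$.

The proof occupies paragraphs 2–5.

**2.** *Construction.* Take any gauge Lagrangian $M$. For two frames $u$ and $E$, put
$$\Lambda=\langle B,B\rangle+v_u-v_E+M(E,F),\qquad B=X-\Sigma_u+\Sigma_E,\tag{3.5}$$
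and define $L_M$ as the stationary value
$$L_M(X,F)=\operatorname*{ext}_{u,E}\ \Lambda .\tag{3.6}$$
The stationarity conditions are algebraic:
$$Z(B,u)=0,\qquad Z(B,E)+\partial_EM=0.\tag{3.7}$$

At $X=\Sigma_e$, $F=0$ they are solved by $u=E=e$. Since $M(E,0)$ vanishes identically, their linearization in $u$ and $E$ at this point is
$$Z_B\,\delta B+Z_u\,\delta u=0,\qquad Z_B\,\delta B+Z_u\,\delta E=0 ,$$
where $\delta B=\delta\Sigma_E-\delta\Sigma_u$. Subtracting the two equations gives $\delta u=\delta E$. Then $\delta B=0$, and therefore $\delta u=\delta E=0$.

The Jacobian is thus invertible, and (3.7) has a unique analytic solution nearby. Uniqueness makes the solution, and hence $L_M$, covariant. By stationarity, $dL_M=2\langle B,dX\rangle$ at fixed $F$, so the form $B$ in (3.5) is the momentum.

At $F=0$ the choice $u=E=\mathsf u(X)$ gives $B=X$ and solves (3.7). Therefore $L_M(X,0)=\langle X,X\rangle$, which is (a).

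**3.** *Equivalence.* By paragraph 2, the action (3.2) with $L=L_M$ results from eliminating the auxiliary fields $u,E$ from
$$-K\int\big[\langle B,B\rangle-v_e+v_u-v_E+M(E,F)\big],\qquad B=r+\Sigma_e-\Sigma_u+\Sigma_E .\tag{3.8}$$
We now eliminate the pair $e,u$ instead. Their equations are
$$Z(B,e)=0,\qquad Z(B,u)=0 .$$
Both frames solve the same equation, so $e=u=\mathsf u(B)$ by Sec. II.4. The terms $\Sigma_e$ and $\Sigma_u$ then cancel in $B$, and
$$B=r+\Sigma_E,\qquad e=u=\mathsf u(r+\Sigma_E).\tag{3.9}$$
This proves (c).

Conversely, (3.9) solves both equations for arbitrary weak $E,\omega,\mathcal A$. Thus $e$ and $u$ are auxiliary fields of (3.8), and substituting (3.9) in (3.8) gives (3.4). Weak solutions of (3.2) and (3.4) correspond one to one, with the same $\omega$ and $\mathcal A$. The frames are related by (3.7) in one direction and by (3.9) in the other.

**4.** *Flat-space limit.* At $X=\Sigma_e$, expanding $\langle B,B\rangle$ gives
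$$\Lambda-v_e=2\langle\Sigma_E-\Sigma_u,\ \Sigma_e-\Sigma_u\rangle+M(E,F).$$
Write $E=(1+x)e$ and $u=(1+y)e$. By (2.4), the first term is
$$\tfrac23v_e\,[y-x,y]+\text{terms of order three and higher}.\tag{3.10}$$
It has a nondegenerate stationary point $y=\frac12x+O(x^2)$, with stationary value
$$J(e,E)=-\tfrac16v_e\,[x,x]+O(x^3).\tag{3.11}$$
Hence (b) holds for $L_M$ exactly when
$$m(e,F)=\operatorname*{ext}_E\big[M(E,F)+J(e,E)\big].\tag{3.12}$$

This relation is inverted by
$$M(E,F)=\operatorname*{ext}_e\big[m(e,F)-J(e,E)\big].\tag{3.13}$$
To see this, note that by (3.11) the stationary point $e(E,F)$ in (3.13) exists, is analytic, and equals $E$ at $F=0$. So (3.13) defines a gauge Lagrangian, and $E\mapsto e(E,F)$ is invertible for small $F$. Differentiating (3.13) gives $\partial_EM=-\partial_EJ$ at $e=e(E,F)$. Thus $E$ is the stationary point in (3.12) for that $e$, and the stationary value is $m(e,F)$.

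The same argument with the roles of $e$ and $E$ exchanged shows that (3.12) implies (3.13). Hence exactly one $M$ gives (b).

**5.** *Uniqueness.* Let $L$ be any covariant analytic function satisfying (a) and (c). By (a), $B=X$ at $F=0$, so $(B,F)$ can serve as local coordinates in place of $(X,F)$.

Given $(B,F)$, put $u=\mathsf u(B)$. The configuration $e=u$, $r=X-\Sigma_u$ satisfies the tetrad equation. Property (c) then gives
$$X=B+\Sigma_u-\Sigma_E .\tag{3.14}$$
Since $E\mapsto\Sigma_E$ is locally an embedding, $E$ is analytic in $(B,F)$. At $F=0$ one has $E=\mathsf u(B)$, which is a submersion because $\mathsf u(\Sigma_w)=w$. So $(B,F)\mapsto(E,F)$ is locally a submersion.

Set $N=L-\langle B,B\rangle-v_u+v_E$. At fixed $F$, Eq. (3.14) gives
$$\begin{aligned}dN&=2\langle B,\,dX-dB\rangle-dv_u+dv_E\\&=Z(B,u)\,du-Z(B,E)\,dE=-Z(B,E)\,dE .\end{aligned}$$
Thus $N$ is constant along the fibres of the submersion, so $N=M(E,F)$ for an analytic function $M$ with $\partial_EM=-Z(B,E)$. This $M$ is covariant and vanishes at $F=0$.

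We have recovered (3.5) and (3.7), so $L=L_M$. By paragraph 4, property (b) fixes $M$. This completes the proof. ∎

**6.** For $m=m_{\rm BI}$, Eqs. (3.11) and (3.13) give
$$M=m_{\rm BI}+\tfrac32v_E\,\tau^a{}_b\tau^b{}_a+O(f^6),\qquad \tau^a{}_b=\tfrac14\delta^a_b\,f^i_{cd}f^{i\,cd}-f^{i\,ac}f^i_{bc},\tag{3.15}$$
with all terms evaluated in the frame $E$. The quadratic part of $-KM$ is the standard Yang–Mills Lagrangian. Its Hessian in the electric fields therefore stays positive definite for weak fields.

The equations of (3.4) are Einstein's equations with a minimally coupled source, together with second-order equations for $\mathcal A$. The theory has two gravitational degrees of freedom and two for each gauge generator, with no ghost.

One may instead prescribe $M=m_{\rm BI}$. Then (3.2) is exactly equivalent to Einstein–BI theory and (a) still holds, while the flat-space limit changes at order $f^4$.

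**7.** Existence and equivalence extend to every even dimension $d\ge4$. Replace $\langle B,B\rangle$ by the Pfaffian $\operatorname{Pf}B$, normalized by $\operatorname{Pf}\Sigma_e=v_e$. Replace $2\langle B,\cdot\,\rangle$ by its differential at $B$.

Paragraphs 2–4 use only the nondegeneracy of the quadratic forms in (2.6) and (3.10). With $\kappa=(d-2)/(d-1)$, these become
$$-\tfrac12\kappa\,[y,y]\qquad\text{and}\qquad\kappa\,[y-x,y].$$
The resulting $\theta$-invariant action has the exact vacuum limit $L=\operatorname{Pf}X$ and any prescribed flat-space limit. It is equivalent to the Lovelock theory with Lagrangian $\operatorname{Pf}(\Sigma_E+r)-v_E+M$.

## IV. ACTION FOR THE SCALARS

In paragraphs 2–5 of Sec. III, $F$ is only a parameter. It can be supplemented by other tensors that do not involve the frames or $\omega$.

Let $H$ be the Higgs doublet. The second $\theta$-invariant of [1] is $q_{ab}=g_{ab}+\ell^2\nabla_{(a}\nabla_{b)}$. The Leibniz rule gives
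$$q_{ab}(H^\dagger H)-H^\dagger q_{ab}H-(q_{ab}H)^\dagger H+H^\dagger H\,q_{ab}1=2\ell^2k_{ab},$$
where $k_{ab}=\operatorname{Re}\,(\nabla_aH)^\dagger\nabla_bH$. The metric and the affine connection cancel on the left. So $k_{ab}$ is a $\theta$-invariant of the required kind, as is $s=H^\dagger H-a^2$ with constant $a$.

Let $\hat g$ be the metric of $E$, and take
$$M=m_{\rm BI}(E,F)-K^{-1}v_E\big(\hat g^{ab}k_{ab}-\lambda s^2\big).\tag{4.1}$$
This vanishes at $F=k=s=0$. For small $F$, $k$ and $s$, Eqs. (3.2) and (3.6) then define a $\theta$-invariant action. It is exactly equivalent to Einstein gravity coupled to the bosonic electroweak theory, with a BI kinetic term and the usual symmetry breaking.

## V. GRAVITATIONAL SECTOR

**1.** In vacuum the action (3.2) is the polynomial $-K\int(\langle X,X\rangle-v_e)$. Its solutions are exactly the Ricci-flat metrics with their Levi-Civita connections, at any curvature.

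The vacuum action of [1] is $-K\int(\sqrt{-\mathcal D}\,d^4x-v_e)$, where $p=p_{ab}\,dx^a\wedge dx^b$, the matrices are $n\times n$, and
$$\mathcal D=\frac{e^{abcd}e^{efgh}}{3\cdot4!}\Big[\frac1n\operatorname{tr}(p_{ae}p_{bf}p_{cg}p_{dh})-\frac2{n^2}\operatorname{tr}(p_{ae}p_{bf})\operatorname{tr}(p_{cg}p_{dh})\Big].\tag{5.1}$$
Here $e^{abcd}$ is the permutation symbol. We evaluate $\mathcal D$ with no assumption on the Petrov type or the torsion.

**2.** For a bivector-valued form $Y$, put $Y^j=Y^{0j}+\frac i2\epsilon_{jkl}Y^{kl}$. Writing $v=v_e$ and $\Sigma=\Sigma_e$, one has
$$\Sigma^j\wedge\Sigma^k=2iv\,\delta^{jk},\qquad\Sigma^j\wedge\bar\Sigma^k=0,\qquad\langle X,Y\rangle=\tfrac16\operatorname{Im}X^j\wedge Y^j .$$
Define a complex scalar $t$ and an anti-Hermitian matrix $\Phi$ by
$$X^j\wedge X^j=6iv\,t,\qquad X^j\wedge\bar X^k=2iv\,\Phi^{jk}.$$
Thus $v\operatorname{Re}t=\langle X,X\rangle$. We claim that for $F=0$,
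$$\mathcal D=g\,\big(|t|^2-\tfrac29\,\Phi^{jk}\Phi^{jk}\big).\tag{5.2}$$

For an antisymmetric numerical matrix, $\det Y=(Y,Y)^2$, where $(Y,Y')=\frac18e^{abcd}Y_{ab}Y'_{cd}$. Expand $p_{ab}=p^I_{ab}T_I$ in a matrix basis and polarize this identity. The result is
$$\mathcal D=T_{IJKL}\,(p^I,p^J)(p^K,p^L),$$
where $T_{IJKL}$ is the symmetric tensor of the quartic form
$$T(z)=\tfrac13\big[n^{-1}\operatorname{tr}z^4-2n^{-2}(\operatorname{tr}z^2)^2\big].$$

In the chiral basis, $p=2\operatorname{diag}(-X^j\sigma_j,\ \bar X^j\sigma_j)$. For $z=\operatorname{diag}(\xi^j\sigma_j,\ \zeta^j\sigma_j)$ one finds $T(z)=-\frac13(\xi\cdot\xi)(\zeta\cdot\zeta)$. Therefore
$$\mathcal D=-\tfrac19\big[(\xi^j,\xi^j)(\zeta^k,\zeta^k)+2(\xi^j,\zeta^k)(\xi^j,\zeta^k)\big],$$
where now $\xi^j=-2X^j$ and $\zeta^j=2\bar X^j$. The pairings are
$$(\xi^j,\xi^j)=3i\sqrt{-g}\,t,\qquad(\zeta^k,\zeta^k)=-3i\sqrt{-g}\,\bar t,\qquad(\xi^j,\zeta^k)=-i\sqrt{-g}\,\Phi^{jk}.$$
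This proves (5.2). For torsion-free curvature in the diagonal form used in [1], it reproduces the expression for the determinant obtained there.

Without torsion, the first Bianchi identity removes the parts of $\operatorname{Im}t$ and $\Phi$ linear in $r$. Then (5.2) gives the $O(\ell^8)$ estimate of [1] for every Petrov type. For a general connection, the deviation from (2.3) begins at order $\ell^4$.

**3.** *A Ricci-flat metric of weak curvature, with its Levi-Civita connection, solves the theory of [1] if and only if its Pontryagin density vanishes.*

For such a metric, $X^j=(\delta^{jk}+w^{jk})\Sigma^k$, where $w$ is symmetric, traceless and proportional to the self-dual Weyl tensor. Hence $\Phi=0$ and $t=1+\frac13\operatorname{tr}w^2$, and $\operatorname{Im}t$ is a nonzero constant times the Pontryagin scalar.

Put $\alpha=\arg t$. By (5.2), the first variation of the integrand is
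$$\operatorname{Re}\big[e^{-i\alpha}\delta(vt)\big]-\delta v .$$
For $\delta e=\varepsilon e$ one has $\delta(vt)=\delta v=4\varepsilon v$. The field equations therefore require $\cos\alpha=1$. Conversely, if $\alpha\equiv0$, the first variation is that of EH plus GB, and it vanishes. This proves the statement.

For the Kerr metric with mass $\mu$ and rotation parameter $a_K$, in Boyer–Lindquist coordinates $(\rho,\vartheta)$, $\operatorname{tr}w^2$ is a real multiple of $\ell^4\mu^2(\rho\mp ia_K\cos\vartheta)^{-6}$. If $\mu a_K\ne0$, this is not real on any open set. So Kerr is not a solution, and the exponent 8 in the estimate of [1] cannot be raised for the determinant (5.1).

**4.** *On Minkowski space the theory of [1] contains a spin-two ghost with mass squared $6/\ell^2$ and a spin-zero tachyon with mass squared $-24/(5\ell^2)$.*

To second order in the fluctuations, and up to a total derivative, the integrand is
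$$\tfrac13\operatorname{Im}(\Sigma^j\wedge r^j)+v\big[\tfrac12(\operatorname{Im}t)^2-\tfrac19\Phi^{jk}\Phi^{jk}\big].\tag{5.3}$$
In the bracket, $\operatorname{Im}t$ and $\Phi$ are needed only to first order in $r$.

Introduce a real symmetric tensor $\chi_{AB}$, with trace $\chi$ and traceless part $\hat\chi_{AB}$. The variation $\delta e^A=\frac12\chi^A{}_Be^B$ produces
$$\delta_\chi\Sigma^j=\tfrac14\chi\,\Sigma^j+c^{jk}\bar\Sigma^k,\qquad c^{jk}c^{jk}=\tfrac14\hat\chi_{AB}\hat\chi^{AB}.$$
The map $\hat\chi\mapsto c$ is the usual isomorphism onto Hermitian $3\times3$ matrices. Its normalization can be read off from $\hat\chi^A{}_B=\operatorname{diag}(1,1,-1,-1)$, for which $c=\operatorname{diag}(1,0,0)$. From the definitions of $t$ and $\Phi$,
$$\tfrac13\operatorname{Im}\big(i\,\delta_\chi\Sigma^j\wedge r^j\big)=v\big(-\tfrac14\chi\operatorname{Im}t+\tfrac i3c^{jk}\Phi^{jk}\big).$$
It follows that (5.3) is the stationary value, with respect to $\chi_{AB}$, of
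$$\tfrac13\operatorname{Im}\big[(\Sigma^j+i\delta_\chi\Sigma^j)\wedge r^j\big]-\tfrac1{16}v\big(\chi_{AB}\chi^{AB}+\tfrac14\chi^2\big).\tag{5.4}$$
The stationary point is $\chi=-4\operatorname{Im}t$, $c=\frac{2i}3\Phi$.

Let $h$ be the metric perturbation. To second order, the first term of (5.4) is the real part of the self-dual action for the complex perturbation $h+i\chi$. The connection equation of the self-dual action is solved uniquely by the self-dual part of the Levi-Civita connection, and substitution gives the EH action [15]. The term is holomorphic in $\omega^j$ before the real part is taken, so the same elimination applies here.

Let $Q(h)=-\frac12h^{ab}G^{(1)}_{ab}(h)$, with $G^{(1)}$ the linearized Einstein tensor. Since $\operatorname{Re}Q(h+i\chi)=Q(h)-Q(\chi)$, Eq. (5.4) becomes
$$\frac{\ell^2}{24}\big[Q(h)-Q(\chi)\big]-\frac1{16}\big(\chi_{ab}\chi^{ab}+\tfrac14\chi^2\big).\tag{5.5}$$
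The kinetic term of $\chi_{ab}$ has the sign opposite to that of the graviton. Its field equation is
$$G^{(1)}_{ab}(\chi)=\frac3{\ell^2}\big(\chi_{ab}+\tfrac14\eta_{ab}\chi\big).\tag{5.6}$$

For transverse traceless $\chi_{ab}$, this reads $(\Box+6/\ell^2)\chi_{ab}=0$. These modes are the ghost.

For $\chi_{ab}=\eta_{ab}\varphi-\frac13\ell^2\partial_a\partial_b\varphi$, one has $G^{(1)}_{ab}=\eta_{ab}\Box\varphi-\partial_a\partial_b\varphi$, and (5.6) reduces to
$$\Box\varphi=\frac{24}{5\ell^2}\,\varphi .$$
This is the tachyon. It is not a gauge mode, since the scalar $\operatorname{Im}t=-\frac35\varphi$ does not vanish.

The two-metric mechanism behind (5.5) is known from [11,12]; what is added here is the spectrum of the particular action (5.1). Both masses diverge as $\ell\to0$, which is why an expansion in $\ell^2$ does not reveal these modes.

## VI. MEANING OF THE AUXILIARY FRAMES

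**1.** The frame $u$ is the tetrad reconstructed from $p$, and $E$ is the Einstein frame. For $M=O(F^2)$, first-order perturbation of (3.6) gives
$$L=\langle X,X\rangle+M(\mathsf u(X),F)+O(F^4).\tag{6.1}$$
The gauge fields thus take their metric from the curvature $X$.

Actions with two tetrads and one connection were studied in [16]. What is special in (3.8) is that a third tetrad $u$ enters with the opposite sign, and that the field equations force it to cancel $e$. The relation (3.12) is analogous to the stress-tensor deformations found in Ricci-based theories [10].

**2.** Properties (a) and (b) alone can be met by a closed square root. For $m=m_{\rm BI}$, with $f^i=\frac12f^i_{ab}\,dx^a\wedge dx^b$, take
$$L_0^2=\langle X,X\rangle^2-\tfrac12(X^{AB}\wedge f^i)(X_{AB}\wedge f^i)-\tfrac14(f^i\wedge f^i)^2,$$
where four-forms are read as densities.

If $r$ is a Weyl tensor, $L_0$ contains a term linear in $r$ and quadratic in $f$. Equation (6.1) contains no such term, since $\mathsf u(X)=e$ in that case. By the theorem, $L_0$ violates (c). The stationary value (3.6) is the only way to keep both limits together with the simplicity constraint.

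**3.** The result has the following limits.

* The function $L$ is defined by algebraic equations, and we have no expression for it in radicals.
* With matter present, existence and equivalence are proved only for weak fields.
* Freedom from ghosts does not imply subluminal propagation, and we make no such claim for (3.15).
* Since the vacuum theory is exactly Einstein's, it does not remove the Schwarzschild singularity.
* The spinor terms of [1] have not been treated.
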